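# Fault Tolerant DFS in Undirected Graphs: two edges per path suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A depth first search (DFS) tree of an undirected graph with $n$ vertices and $m$ edges can be computed from scratch in $O(m+n)$ time. Baswana, Chaudhury, Choudhary and Khan showed that a data structure of size $O(m\log n)$ can report one in $O(nk\log^4 n)$ time after any $k\le n$ insertions and deletions of vertices or edges. We give a short, self-contained proof of their theorem, with size $O(m+n)$ and time $O(n(k+\log n)\log n)$. The data structure is a numbering of the vertices together with sorted adjacency lists. The algorithm treats all updates alike and selects edges by one rule: a vertex keeps only its first and its last edge into a path.

## 1 Introduction

DFS has been a basic tool of graph algorithms since the work of Tarjan [10]. A DFS tree is fragile, however: one update can turn many back edges into cross edges. The *fault tolerant DFS problem* asks for a compact data structure that reports a DFS tree of the updated graph without reading all its edges.

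Let $G=(V,E)$ be an undirected graph with $n$ vertices and $m$ edges. An *update* inserts or deletes an edge or a vertex. An inserted vertex may come with any set of incident edges. We write $G+U$ for the result of applying a sequence $U$ of updates to $G$.

### 1.1 Existing results

Baswana, Chaudhury, Choudhary and Khan [2] obtained size $O(m\log n)$ and time $O(nk\log^4 n)$ for $k\le n$ updates. They partition the original DFS tree into paths and subtrees, and traverse the two kinds of parts by different procedures. Edges are found by range queries, and the remaining edges are discarded on the strength of their *components property*. Chen et al. [4] and Nakamura and Sadakane [8] kept this algorithm and improved its data structure.

The simplest solution we know of, and the closest to ours, is due to Baswana, Gupta and Tulsyan [3]. They cut the DFS tree into heavy paths and arrange these paths in a *shallow tree*, which guides the traversal and is adapted to the failures. After traversing a piece of a path, they collect edges from both the ancestors and the descendants of its node in the shallow tree. With fractional cascading [5], they obtain linear size and time $O(n(k'+\log n)\log n)$. Here $k'\le k$ is the largest number of failures on a root-to-leaf path.

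### 1.2 Our results

We prove the following theorem.

**Theorem 1.1.** *From an undirected graph $G$ one can build, in $O(m+n)$ time, a data structure of size $O(m+n)$ with the following property. Given any sequence $U$ of $k\le n$ updates, it reports a DFS tree of $G+U$ in $O(n(k+\log n)\log n)$ time. The algorithms are deterministic, and the bounds hold in the worst case.*

For $k\geq1$ the time is $O(nk\log^2 n)$, so this implies the main theorem of [2]. The bound equals that of [3] in the worst case $k'=k$. Our contribution is the proof, which is simpler in four respects.

1. **No hierarchy of paths.** The original DFS tree is used once, to number the vertices, and is then discarded. There is no shallow tree to build, search or repair.
2. **One rule for selecting edges.** The same edges serve for entering a path and for leaving it. Correctness is a two-case check, valid for any numbering, and does not use the components property.
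3. **No searching.** The selected edges form prefixes of sorted lists. Range trees, fractional cascading and even binary search are unnecessary.
4. **One kind of update.** All four kinds are handled by setting one vertex aside. The data structure is never modified.

Several ingredients are borrowed. Reduced adjacency lists, and the explicit listing of inserted edges, come from [2]. Walking to the farther end of a path is the *path halving* of Aggarwal and Anderson [1], also used in [2, 3]. Heavy paths are due to Sleator and Tarjan [9], and their use to limit the number of paths above a vertex in this problem is from [3]. The predecessor test in Section 3 is a standard device from colored range reporting [6]. Keeping two edges per path resembles the two watched literals of SAT solvers [7].

### 1.3 Main Idea

Suppose the unvisited vertices are partitioned into paths, and that the traversal, on entering a path, always runs to one of its two ends. Consider a vertex $u$ with many edges into such a path, and retain only the first and the last of them.

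While the path is unvisited, either edge stops us from backtracking out of $u$ too early. Once the traversal has run along the path, the first neighbor of $u$ that it meets when backtracking is an endpoint of one of these two edges. So the two edges suffice, wherever the path is entered and whichever way it is traversed.

The untraversed part of the path is treated as a new path. Running to the farther end makes this happen only $O(\log n)$ times per path. A suitable numbering ensures that each vertex has to select edges into only $O(k+\log n)$ of the initial paths.

## 2 Preliminaries

Graphs are simple, $n\ge2$, logarithms are to base 2, and size is measured in words. For a disconnected graph, a DFS tree means a DFS forest. Attaching its roots to a dummy vertex gives the convention of [2].

A DFS traversal keeps the visited but unfinished vertices on a stack. It may advance from the top vertex to *any* unvisited neighbor, which becomes its child. It may *finish* (pop) the top vertex only if that vertex has no unvisited neighbor. When the stack is empty, it starts a new tree at any unvisited vertex. Every edge joins an ancestor to a descendant in the resulting forest, because the endpoint visited first stays on the stack until the other is visited.

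The vertices of $G$ will be numbered $1,\dots,n$, and we identify them with their numbers. We use the following notation, which always refers to the original graph $G$.

- $A(u)$ is the set of neighbors of $u$ that are smaller than $u$.
- A *segment* is a nonempty interval $[a,b]$ such that $(i,i+1)\in E$ for all $a\le i<b$. The maximal segments partition $V$.
- A vertex $u$ *sees* a segment $S$ if $A(u)\cap S\neq\emptyset$. We allow $u\in S$.
- $s(S)$ is the number of vertices that see $S$.

**Definition 2.1 (Extreme edges).** The *extreme edges* of a segment $S$ are the edges
$$\big(u,\ \min (A(u)\cap S)\big)\quad\text{and}\quad\big(u,\ \max (A(u)\cap S)\big),$$
over all vertices $u$ that see $S$. There are at most $2s(S)$ of them.

## 3 Data Structure

The data structure consists of a numbering, the adjacency lists of $G$, and two further lists per vertex.

**The numbering.** Compute a DFS forest of $G$ and its subtree sizes. Number the vertices in preorder, always descending first to a child with a largest subtree.

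Every neighbor of $u$ is an ancestor or a descendant of $u$, and descendants receive larger numbers. Hence $A(u)$ lies on the tree path from the root to $u$. Follow this path downwards. A step to a first child goes along an edge $(i,i+1)$, so it stays in the same maximal segment. A step to any other child at least halves the subtree size, so there are at most $\log n$ such steps. This proves the following lemma.

**Lemma 3.1.** *In $O(m+n)$ time, the vertices can be numbered so that each sees at most $1+\log n$ maximal segments.*

**The lists.** For $v\in A(u)$, let $\mathrm{pred}(u,v)$ and $\mathrm{succ}(u,v)$ be the elements just before and just after $v$ in the sorted set $A(u)$. If they do not exist, take $0$ and $n+1$ respectively. Each vertex $v$ stores its edges $(u,v)$ with $u>v$ in two lists, one by increasing $\mathrm{pred}$ and one by decreasing $\mathrm{succ}$. Three bucket sorts of the edge set, by $v$, by $\mathrm{pred}$ and by $\mathrm{succ}$, produce these values and lists in $O(m+n)$ time.

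Let $S=[a,b]$ and $v\in A(u)\cap S$. Then
$$v=\min(A(u)\cap S)\iff \mathrm{pred}(u,v)<a,$$
$$v=\max(A(u)\cap S)\iff \mathrm{succ}(u,v)>b.$$
So the extreme edges of $S$ form prefixes of the lists of the vertices $v\in S$. We read each of these $2|S|$ lists until its test first fails. Exactly $2s(S)$ entries pass, which gives the following lemma.

**Lemma 3.2.** *After $O(m+n)$ preprocessing time, and with $O(m+n)$ space, the extreme edges of any segment $S$ can be listed in $O(|S|+s(S))$ time.*

## 4 Partitioning into Segments

Fix the updates $U$ and let $G'=G+U$. For each update choose one vertex: the vertex inserted or deleted, or one endpoint of the edge inserted or deleted. Let $X$ be the set of chosen vertices. Then
$$|X|\le k\qquad\text{and}\qquad G'-X=G-X .$$

Let $E_X$ be the set of edges of $G'$ with an endpoint in $X$. We can afford to list all of them. Take a Boolean adjacency table with a row for each vertex of $X$ and a column for each of the at most $2n$ old and new vertices. Fill it from the adjacency lists of $G$, and apply the updates in order. Each update changes at most one row and one column, so this takes $O(nk)$ time.

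Next, remove the vertices of $X$ from the maximal segments. Call the resulting nonempty intervals the *initial segments*. They avoid $X$, so each is a path in $G'$. Removing a vertex splits at most one segment in two, and so raises the number of segments seen by any vertex by at most one. Together with Lemma 3.1, this gives the following.

**Lemma 4.1.** *The set $E_X$, of size $O(nk)$, and the initial segments can be computed in $O(n+nk)$ time. The initial segments partition $V\setminus X$, and each vertex sees at most $k+1+\log n$ of them.*

## 5 Fault tolerant DFS Tree

### 5.1 Implementation of the Algorithm

The algorithm maintains a collection $\mathcal S$ of segments that partitions the unvisited vertices of $V\setminus X$. Each such vertex is labeled with the endpoints of its segment.

Every vertex $v$ of $G'$ also has a reduced adjacency list $L(v)$, initially empty. To *add* an edge $(u,v)$ means to append $u$ to $L(v)$ and $v$ to $L(u)$. Repeated entries are allowed.

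```
Procedure Report(U)
    add every edge of E_X
    for each initial segment S:  Open(S)
    for each vertex x of G':  if x is unvisited then Visit(x)

Procedure Open(S)
    put S into 𝒮 and label its vertices
    add every extreme edge of S that has no endpoint in X

Procedure Visit(x)
    if x ∈ X then P ← (x)
    else
        remove from 𝒮 the segment S = [a,b] that contains x
        P ← the longer of (x, x-1, ..., a) and (x, x+1, ..., b)
        if S \ P is nonempty then Open(S \ P)
    mark the vertices of P visited, making each the parent of the next
    for each vertex v of P, from last to first:
        while L(v) is nonempty:
            remove a vertex w from L(v)
            if w is unvisited then make v the parent of w and call Visit(w)
        finish v
```

Ties in the choice of $P$ are broken arbitrarily. The set $S\setminus P$ is a segment or is empty, so $\mathcal S$ keeps its stated property. The while loop also processes entries appended to $L(v)$ during its recursive calls.

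### 5.2 Correctness

Every added edge, and every edge of a path $P$, lies in $E_X$ or in $G-X$, and hence in $G'$. Thus the algorithm always advances from the top of the stack to an unvisited neighbor in $G'$, and it visits every vertex. To show that it is a DFS traversal of $G'$, it remains to check that no vertex is finished too early.

**Lemma 5.1.** *When a vertex $v$ is finished, all its neighbors in $G'$ have been visited.*

**Proof.** The while loop guarantees the following.

> $(*)$ When a vertex $z$ is finished, every vertex appended to $L(z)$ so far has been visited.

Suppose that a neighbor $w$ is unvisited when $v$ is finished. By $(*)$, the edge $(v,w)$ is not in $E_X$. So $v,w\notin X$ and $(v,w)\in E$. There are two cases.

*Case $w<v$.* Let $S\in\mathcal S$ be the segment containing $w$ at this moment. Since $v$ sees $S$, the call Open$(S)$ appended a vertex of $S$ to $L(v)$. All vertices of $S$ are still unvisited, contradicting $(*)$.

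*Case $v<w$.* Let $P$ be the path in which $v$ was visited, and let $S$ be the segment from which $P$ was cut. Since $v\in A(w)$, there is a last vertex $z$ of $P$ that lies in $A(w)$. The path $P$ runs all the way to an end of $S$, so $z$ is the minimum or the maximum of $A(w)\cap S$. Hence Open$(S)$ appended $w$ to $L(z)$ before $P$ was visited. Now $z$ equals $v$ or follows it on $P$, so $z$ is finished no later than $v$. By $(*)$, $w$ had been visited by then, a contradiction. $\square$

### 5.3 Time complexity analysis

By Lemma 3.2, Open$(S)$ takes $O(|S|+s(S))$ time, which also bounds the number of list entries it creates. Apart from the calls to Open, the traversal spends constant time per vertex and per list entry. By Lemma 4.1, the total time is therefore
$$O\Big(n+nk+\sum_{S\text{ opened}}\big(|S|+s(S)\big)\Big).$$

The segments opened inside an initial segment $S_0$ form a chain $S_0\supset S_1\supset\cdots$. Since $P$ is the longer of the two choices, $|S_{i+1}|\le|S_i|/2$. So the chain has at most $1+\log n$ members, of total length at most $2|S_0|$. Moreover, a vertex that sees $S_i$ also sees $S_0$, so $s(S_i)\le s(S_0)$. Summing over the initial segments and using Lemma 4.1 again,
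$$\sum_{S\text{ opened}}\big(|S|+s(S)\big)\ \le\ 2n+(1+\log n)\sum_{S_0\text{ initial}}s(S_0)\ \le\ 2n+(1+\log n)\,n\,(k+1+\log n).$$

The total time is $O(n(k+\log n)\log n)$. The size and preprocessing bounds are given by Lemmas 3.1 and 3.2, and the output is a DFS tree of $G+U$ by Lemma 5.1. This proves Theorem 1.1. $\square$

## 6 Conclusion

A DFS traversal that runs along paths to their ends needs only two edges from a vertex into a path. This observation and two halving arguments, one for subtrees and one for segments, give the main theorem of [2] with linear space and preprocessing time. The periodic rebuilding by which [2, 3] pass from such a theorem to fully dynamic DFS is independent of its proof, and we have not repeated it.
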